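\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{\it Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
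\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\title[Finite generation at and beyond $\frac{n+1}{n}$]{Finite generation for valuations computing stability thresholds at and beyond $\frac{n+1}{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Xu and Zhuang proved that a valuation computing the stability threshold $\delta$ of an $n$-dimensional log Fano pair has a finitely generated graded ring if $\delta<\frac{n+1}{n}$. We extend this to $\delta=\frac{n+1}{n}$, where the induced degeneration need not be klt. The extension holds for all surfaces, and in every dimension when the center of the valuation is not a point. In general it has one possible exception, in which an Okounkov body of the valuation is a pyramid over an irrational hyperplane. We also show that the constant $\frac{n+1}{n}$ cannot be raised in any dimension $n\ge 2$.
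\end{abstract}

\maketitle

\section{Introduction}

The stability threshold $\delta(X,\Delta)$ of a log Fano pair is an infimum over valuations, and a valuation $v$ attaining it may have rational rank greater than one. To degenerate the pair along $v$, one needs the ring $\gr_vR$ to be finitely generated, where $R$ is the anticanonical ring. Liu, Xu and Zhuang \cite[Theorem 1.1]{LXZ} proved this when $\delta(X,\Delta)<\frac{n+1}{n}$, where $n=\dim X$.

Their theorem has since been carried over to singularities \cite{XZ25} and to pairs over a DVR \cite{BLXZ}, and the criterion behind it has been reproved and extended \cite{Che}. To our knowledge, the strict inequality has not been relaxed; see the account in \cite{XZ26}. The proof in \cite{LXZ} shows that the degeneration is klt, and this conclusion is false when $\delta(X,\Delta)=\frac{n+1}{n}$ (Example \ref{e-quartic}).

In this paper we prove finite generation in the borderline case, apart from one explicit configuration.

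\begin{thm}[=Theorem \ref{t-fg}]\label{t-main}
Let $(X,\Delta)$ be a log Fano pair of dimension $n$ with $\delta(X,\Delta)\le\frac{n+1}{n}$, and let $v$ compute $\delta(X,\Delta)$. Then $v$ is an lc place of a $\bQ$-complement. Moreover, $\gr_vR$ is finitely generated, except possibly when all of the following hold:
\begin{enumerate}
\item $n\ge 3$ and $\delta(X,\Delta)=\frac{n+1}{n}$;
\item $v$ is not divisorial, and its center is a closed point;
\item an Okounkov body of $-K_X-\Delta$ adapted to $v$ is a pyramid with apex at the origin, whose base spans a hyperplane that is not defined over $\bQ$.
\end{enumerate}
\end{thm}

Adapted Okounkov bodies are defined in Section \ref{ss-pyramid}.

\subsection{Consequences and optimality}

In two natural situations no exception remains.

\begin{cor}[=Corollary \ref{c-div}]\label{c-main}
Let $(X,\Delta)$ be a log Fano pair of dimension $n$ with $\delta(X,\Delta)\le\frac{n+1}{n}$, and let $v$ compute $\delta(X,\Delta)$. Assume that $n=2$, or that the center of $v$ has positive dimension. Then $\gr_vR$ is finitely generated, and $\delta(X,\Delta)$ is computed by a divisor over $X$.
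\end{cor}

A valuation computing the threshold always exists \cite{BJ,KL}. Hence the threshold of every log del Pezzo pair with $\delta\le\frac32$ is computed by a divisor.

Beyond the bound, finite generation, the rationality of the threshold and the existence of a divisorial minimizer all fail at once.

\begin{thm}[=Theorem \ref{t-ex}]\label{t-sharp}
Let $n\ge2$, and let $I\subseteq(\frac{n+1}{n},\infty)$ be a non-empty open interval. There is a log Fano pair $(\bP^n,\Delta)$ whose stability threshold is an irrational number in $I$. Up to scaling, this threshold is computed by a unique valuation $v$. It has rational rank two, and $\gr_vR$ is not finitely generated.
\end{thm}

\begin{rem}
Lc places of complements that are not finitely generated were found in \cite{AZ} and \cite[Section 6]{LXZ}. Peng \cite{Pen} records an observation of Zhuang that \cite[Corollary A.7]{AZ} gives a pair on a cubic surface with an irrational threshold that no divisor computes. Theorem \ref{t-sharp} shows that this behavior begins exactly at $\frac{n+1}{n}$, in each dimension.
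\end{rem}

\begin{rem}
The statement one would like is Theorem \ref{t-main} with no exception. We have not proved it for $n\ge3$, and we know of no valuation satisfying (1)--(3). By Theorem \ref{t-sharp}, this is the only case left in deciding the best bound on $\delta$. Any proof in the borderline case has to use that $\Delta$ has rational coefficients; see Example \ref{e-quartic}.
\end{rem}

\subsection{Outline of the proof of Theorem \ref{t-main}}

The argument of \cite{LXZ} still gives a complement with $v$ as an lc place, but it has no room left to make that complement special. We show that the only obstruction is a \emph{supporting direction}. This is a tangent vector $\mu$ to the cone of lc places at $v$, along which the vanishing order of every anticanonical divisor grows at least as fast as the log discrepancy (Proposition \ref{p-special}). Suppose that such a direction exists. The first variation of the inequality $A\ge\delta S$ then forces $\delta=\frac{n+1}{n}$, and the Okounkov body must be a pyramid (Proposition \ref{p-pyramid}).

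Now assume that the base of the pyramid is rational. Then $\gr_vR$ is a subring of full volume in a finitely generated ring $\overline R$, built from the local degeneration of \cite{XZ25}. This alone does not give finite generation. We compare the second terms of the Riemann--Roch formulas for $R$ and $\overline R$, and find that at least half of the expected sections on the base really exist (Proposition \ref{p-half}). After inverting them, $\gr_vR$ becomes essentially of finite type. It follows that $\gr_wR\subseteq\overline R$ for all $w$ near $v$. So the $S$-invariant is linear near $v$, and a criterion of \cite{LXZ} applies. On a surface, the base is always rational when $v$ is not divisorial.

\section{Preliminaries}

The ground field $\Bbbk$ is algebraically closed of characteristic $0$. A \emph{log Fano pair} is a projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\bQ$-divisor, such that $L:=-K_X-\Delta$ is ample. Fix $r>0$ with $rL$ Cartier, and put
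\[
R=\bigoplus_{m\in r\bN}R_m,\qquad R_m=H^0(X,mL).
\]
A \emph{section} is a non-zero element $s$ of some $R_m$, and we write $\deg s=m$.

\subsection{Stability thresholds}

Write $A=A_{X,\Delta}$ for the log discrepancy function \cite{JM}. An $m$-basis type divisor is a divisor $\frac{1}{m\dim R_m}\sum_i\dv(s_i)$, where $(s_i)$ is a basis of $R_m$. The largest value of $v$ on such divisors is $S_m(v)$. It is attained by every basis compatible with the filtration defined by $v$. Put $S=\lim_m S_m$. Then
\[
\delta(X,\Delta)=\inf_v A(v)/S(v),
\]
where $v$ runs over the non-trivial valuations with $A(v)<\infty$. If $c<\delta(X,\Delta)$ and $m\gg0$, then $(X,\Delta+cD_m)$ is klt for every $m$-basis type divisor $D_m$ \cite{BJ}. Valuations attaining the infimum are quasi-monomial, by \cite[Proposition 4.8]{BJ} and \cite{Xu}.

Two filtrations of $R_m$ always have a common compatible basis \cite[Lemma 3.1]{AZ}. Together with \cite[Lemma 2.21]{LXZ}, this gives, for any $v$ with $A(v)<\infty$ and any $G\in|L|_\bQ$, a sequence of $m$-basis type divisors $D_m$ with
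\begin{equation}\label{e-compatible}
v(D_m)\to S(v),\qquad D_m\ge a_mG,\qquad a_m\to\tfrac1{n+1},\qquad a_m\in\bQ.
\end{equation}

\subsection{Complements and finite generation}

A \emph{$\bQ$-complement} is a divisor $\Gamma\in|L|_\bQ$ such that $(X,\Delta+\Gamma)$ is lc. Its \emph{lc places} are the valuations with $v(\Gamma)=A(v)$. We use the following known criteria.

\begin{thm}\label{t-known}
Let $v$ be a quasi-monomial valuation on a log Fano pair $(X,\Delta)$.
\begin{enumerate}
\item Suppose that for every $G\in|L|_\bQ$ there are $\alpha>0$ and a $\bQ$-complement $\Gamma\ge\alpha G$ with lc place $v$. Then $\gr_vR$ is finitely generated, and the induced degeneration is klt \cite[Theorem 4.2]{LXZ}.
\item Let $v$ be centered at a closed point $x$. Suppose that for every $G\in|L|_\bQ$ there are $\alpha>0$ and, near $x$, an lc pair $(X,\Delta+\Gamma)$ with $\Gamma\ge\alpha G$ and lc place $v$. Then $\gr_v\cO_{X,x}$ is finitely generated, and its spectrum is klt for some boundary \cite[Theorem 4.1]{XZ25}.
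\item Let $v$ be an lc place of a $\bQ$-complement, of rational rank $\rho$. Then $\gr_vR$ is finitely generated if and only if $S$ is linear near $v$ on a $\rho$-dimensional rational cone of lc places containing $v$ in its interior \cite[Theorem 4.5]{LXZ}. In particular, it is finitely generated if $v$ is divisorial.
\end{enumerate}
\end{thm}

The sources state (1) and (2) in terms of special complements. To obtain these forms, choose $G$ whose strict transform on a suitable log smooth model is ample and contains no stratum, as in the proof of \cite[Corollary 3.4]{LXZ}.

\subsection{Okounkov bodies}\label{ss-ok}

Let $z_1,\dots,z_n$ be formal coordinates at a smooth closed point of a birational model over $X$, and fix a monomial order on $\bN^n$. Let $\nu(f)$ be the smallest exponent in the expansion of $f$. Using a local trivialization of $rL$, define $\nu(s)$ for sections $s$. The Okounkov body $Q$ is the closure of the set of all $\nu(s)/\deg s$. It contains $0$, because $L$ is ample. Let $b$ be its barycenter. We recall two facts from \cite{KK,Bou}.
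\begin{itemize}
\item[(O1)] $Q$ is a convex body of volume $(L^n)/n!$. The set $\frac1m\nu(R_m\setminus0)$ has $\dim R_m$ elements, and it equidistributes in $Q$.
\item[(O2)] For every $\varepsilon>0$ there are sections $s_1,\dots,s_k$ such that, for $m\gg0$, the monomials of degree $m$ in the $s_i$ take at least $(1-\varepsilon)\dim R_m$ values of $\nu$.
\end{itemize}
Choosing bases compatible with both $\nu$ and a valuation $w$, we deduce from (O1):
\begin{itemize}
\item[(O3)] If $\zeta\in\bR^n$ and $w(s)\le\la\zeta,\nu(s)\ra$ for all $s$, then $S(w)\le\la\zeta,b\ra$. If equality holds for all $s$, then $S(w)=\la\zeta,b\ra$.
\end{itemize}

\section{Log Fano pairs with \texorpdfstring{$\delta(X,\Delta)\le\frac{n+1}{n}$}{delta at most (n+1)/n}}

In this section we show that a minimizer either satisfies the hypothesis of Theorem \ref{t-known}(1) or has a pyramid as its Okounkov body.

\subsection{Complements for minimizers}

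The first lemma is extracted from the proof of \cite[Lemma 3.1]{LXZ}; see \cite[Section 3]{XZ25} for the local version.

\begin{lem}\label{l-approx}
Let $v$ be a quasi-monomial valuation on a log Fano pair $(X,\Delta)$. Suppose that for every $\varepsilon>0$ there is a $\bQ$-divisor $\Theta\ge0$ such that $(X,\Delta+\Theta)$ is log Fano and $A_{X,\Delta+\Theta}(v)<\varepsilon$. Then $v$ is an lc place of a $\bQ$-complement.

If $v$ is centered at a closed point $x$ and the pairs are only assumed to be klt near $x$, then $v$ is an lc place of an lc pair $(X,\Delta+\Gamma)$ near $x$, with $\Gamma\ge0$.
\end{lem}

\begin{proof}
Let $\rho$ be the rational rank of $v$, and place $v$ in the interior of a $\rho$-dimensional cone of monomial valuations. On this cone, the function
\[
w\mapsto A(w)-A(v)\,w(\fa_\bullet(v))
\]
is convex, hence Lipschitz near $v$, and it vanishes at $v$. Fix a small rational $\varepsilon_1>0$. By Diophantine approximation \cite[Lemma 2.7]{LX}, $v$ lies in a subcone spanned by prime divisors $F_1,\dots,F_\rho$ on which this function is less than $\varepsilon_1$. Since $w(\Theta)\ge v(\Theta)\,w(\fa_\bullet(v))$, we can choose $\Theta$ with $A_{X,\Delta+\Theta}(F_i)<\varepsilon_1$ for all $i$.

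By \cite[Corollary 1.4.3]{BCHM}, the $F_i$ can be extracted on a $\bQ$-factorial model $X'$ of Fano type. Let $\Delta'$ be the strict transform of $\Delta$ with the $F_i$ removed. Then $(X',\Delta'+(1-\varepsilon_1)\sum F_i)$ has a $\bQ$-complement. If $\varepsilon_1$ is small in terms of $n$ and the coefficients of $\Delta$, then so does $(X',\Delta'+\sum F_i)$, by \cite[Lemma 3.2]{LXZ}. Pushing forward gives a $\bQ$-complement of $(X,\Delta)$ with all $F_i$ as lc places. By convexity of the log discrepancy, $v$ is an lc place too. In the local case the proof is the same, with the MMP in \cite[Lemma 3.2]{LXZ} run over $X$.
\end{proof}

\begin{lem}\label{l-complement}
Let $v$ compute $\delta=\delta(X,\Delta)$.
\begin{enumerate}
\item If $\delta\le\frac{n+1}{n}$, then $v$ is an lc place of a $\bQ$-complement.
\item If $v$ is centered at a closed point $x$, then $\gr_v\cO_{X,x}$ is finitely generated, and its spectrum is klt for some boundary.
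\end{enumerate}
\end{lem}

\begin{proof}
Take $G$ and $D_m$ as in \eqref{e-compatible}, a rational number $c<\delta$ close to $\delta$, and $m\gg0$. Then $(X,\Delta+cD_m)$ is klt, and $c\,v(D_m)$ is as close to $A(v)$ as we wish.

For (1), choose $G$ not containing the center of $v$, and put $\Theta=c(D_m-a_mG)$. Since $c(1-a_m)\to\frac{cn}{n+1}<1$, the pair $(X,\Delta+\Theta)$ is log Fano. So Lemma \ref{l-approx} applies.

For (2), let $G$ be arbitrary and fix a rational $0<\alpha<\frac\delta{n+1}$. Apply the local case of Lemma \ref{l-approx} to $(X,\Delta+\alpha G)$ and $\Theta=cD_m-\alpha G$. Then use Theorem \ref{t-known}(2).
\end{proof}

\subsection{Supporting directions}\label{ss-directions}

Let $v$ be an lc place of a $\bQ$-complement $\Gamma$, of rational rank $\rho$, scaled so that $A(v)=1$. Take a log resolution $\pi\colon Y\to X$ of $(X,\Delta+\Gamma)$. Let $E$ be the sum of the prime divisors on $Y$ with log discrepancy $0$ for this pair. The lc places of $\Gamma$ form the cone complex $\QM(Y,E)$. After blowing up strata, we may assume that the center $W$ of $v$ on $Y$ is a component of $E_1\cap\dots\cap E_\rho$. The weights $\xi=(\xi_1,\dots,\xi_\rho)$ of $v$ are then linearly independent over $\bQ$.

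\begin{defn}
A \emph{direction} at $v$ consists of a stratum $W'\subseteq W$, say a component of $E_1\cap\dots\cap E_l$, and a vector $\mu\in\bR^\rho\times\bR_{\ge0}^{l-\rho}$. For small $t\ge0$, let $v+t\mu$ be the monomial valuation at $W'$ with weights $(\xi,0)+t\mu$. For a function, section or divisor $f$, let $\mu(f)$ be the right derivative of $(v+t\mu)(f)$ at $t=0$. Define $A(\mu)$ in the same way. A direction $\mu\ne0$ is \emph{supporting} if
\[
\mu(s)\ge A(\mu)\deg s\quad\text{for all sections }s.
\]
\end{defn}

For fixed $f$, the function $w\mapsto w(f)$ is piecewise linear on $\QM(Y,E)$. So $\mu(f)$ is continuous in $\mu$, and $(v+\mu)(f)=v(f)+\mu(f)$ for all small $\mu$.

\begin{prop}\label{p-special}
If $v$ has no supporting direction, then $\gr_vR$ is finitely generated and the induced degeneration is klt.
\end{prop}

\begin{proof}
Fix $G\in|L|_\bQ$. We verify the hypothesis of Theorem \ref{t-known}(1). In this proof, a divisor means a non-negative real combination of members of $|L|_\bQ$, and its degree is the sum of the coefficients. Let $\cD=\{w\in\QM(Y,E)\mid A(w)=1\}$.

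\smallskip
\emph{Step 1.} We find divisors $D_1,\dots,D_k$ of degree less than $1$, each involving $G$ with positive coefficient, such that $\psi(w):=\min_jw(D_j)$ has a strict local maximum on $\cD$ at $v$, with $\psi(v)=1$.

The directions $\pm\xi$ are not supporting. So there are divisors $D_\pm$ of degree $1$ with $v(D_-)<1<v(D_+)$. Let $\mu\ne0$ be a direction with $A(\mu)=0$. We claim that some divisor $D$ of degree $1$ has $v(D)=1$ and $\mu(D)<0$. Otherwise the convex set
\[
\{(v(D)-1,\mu(D))\mid\deg D=1\}\subseteq\bR^2
\]
misses the open negative vertical axis. It contains the origin, given by $\Gamma$. So a line through the origin separates it from that half-axis, and the line is not vertical because of $D_\pm$. Thus $\mu(D)+a(v(D)-1)\ge0$ for some $a\in\bR$ and all $D$. This says that $\mu+a\xi$ is supporting, a contradiction.

The unit directions with $A(\mu)=0$ form a compact set. Hence there are divisors $D_1,\dots,D_k$ of degree $1$, with $v(D_j)=1$, such that $\min_j\mu(D_j)<0$ for all of these directions. (If there are none, take $D_1=\Gamma$.) Choose $a,a'>0$ with $a+a'<1$ and $v(aG+a'D_+)=1$. Replacing each $D_j$ by $(1-\theta)D_j+\theta(aG+a'D_+)$, with $0<\theta\ll1$, completes this step.

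\smallskip
We will use the following construction twice. Let $D_j'$ be obtained from $D_j$ by a small change of the coefficients to rational numbers, and put $\psi'(w)=\min_jw(D_j')$. Choose a rational $c<1$ larger than all $\deg D'_j$, and a sufficiently divisible $N$. Let $ND'$ be a general member of the linear system spanned by the systems $ND_j'+|NcL-ND_j'|$. Its base ideal is $\sum_j\cO_X(-ND'_j)$. We call $D'$ the \emph{general combination} of the $D_j'$.

\smallskip
\emph{Step 2.} We show that $\psi\le1$ on all of $\cD$.

Suppose that $\psi(w_1)>1$. Choose a closed neighborhood $U\not\ni w_1$ of $v$ in $\cD$, with $\psi<1$ on its boundary. Perturb the coefficients upwards, so that $\psi'\ge\psi$ and still $\psi'<1$ on the boundary of $U$. Then $\{\psi'\ge1\}\subseteq\cD$ is disconnected.

Take a log resolution of $(X,\Delta+\Gamma)$ and of the base ideal above. It subdivides $\cD$ into cells on which $\psi'$ is affine. For $0<t\ll1$, the divisors on it with non-positive log discrepancy for
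\[
(X,\Delta+(1-t)\Gamma+tD')
\]
are exactly the vertices of $\cD$ with $\psi'\ge1$. Their union is therefore disconnected. But the log canonical divisor of this pair is anti-ample. This contradicts the Koll\'ar--Shokurov connectedness theorem \cite[17.4]{K+}.

\smallskip
\emph{Step 3.} Consider the cone complex of a log resolution of $(X,\Delta+\Gamma+\sum D_j)$. On each cone, $A(w)-w(\Gamma)$ is linear and non-negative. The function $\psi(w)-w(\Gamma)$ is piecewise linear, and by Step 2 it is non-positive on the face where $A(w)=w(\Gamma)$. So there is a rational $t\in(0,1)$ with
\[
A(w)\ge(1-t)w(\Gamma)+t\psi(w)
\]
on the complex. By retraction to the complex, this holds for all valuations $w$.

Now perturb the coefficients downwards, and let $D'$ be the general combination. Then $(X,\Delta+(1-t)\Gamma+tD')$ is lc, and $v(D')$ is as close to $1$ as we wish. For small rational $\varepsilon>0$, put
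\[
\Theta'=(1-\varepsilon)\big((1-t)\Gamma+tD'\big).
\]
The pair $(X,\Delta+\Theta')$ is log Fano. Moreover $\Theta'\ge\alpha G$ for a rational $\alpha>0$ that depends neither on $\varepsilon$ nor on the perturbation. Lemma \ref{l-approx}, applied to $(X,\Delta+\alpha G)$, gives the required complement.
\end{proof}

\subsection{The Okounkov body of a minimizer}\label{ss-pyramid}

Let $\mu$ be a direction with stratum $W'$. Choose a general closed point $y\in W'$ and local coordinates $z_1,\dots,z_n$ at $y$, with $E_i=(z_i=0)$ for $i\le l$. Extend $\xi$ and $\mu$ by zeros to vectors in $\bR^n$. Order the exponents first by $\xi$, then by $\mu$, and then lexicographically. This is a monomial order, and
\[
v(s)=\la\xi,\nu(s)\ra,\qquad\mu(s)=\la\mu,\nu(s)\ra.
\]
We call the resulting body $Q$ \emph{adapted} to $v$. Similar bodies are used in \cite{LX,Pen}.

\begin{lem}\label{l-variation}
If $v$ computes $\delta=\delta(X,\Delta)$, then $A(\mu)\ge\delta\la\mu,b\ra$.
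\end{lem}

\begin{proof}
Fix $\varepsilon>0$ and take $s_1,\dots,s_k$ as in (O2). For small $t>0$, we have
\[
(v+t\mu)(s)=\la\xi+t\mu,\nu(s)\ra
\]
for each $s=s_i$, and hence for all monomials in the $s_i$. For an arbitrary section $s$, comparing weights and using that $Q$ is bounded gives
\[
(v+t\mu)(s)\ge(1-Ct)v(s)\ge\la\xi+t\mu,\nu(s)\ra-C't\deg s.
\]
The constants $C,C'$ do not depend on $s$, $t$ or $\varepsilon$.

Choose a basis of $R_m$ with distinct values of $\nu$, using monomials in the $s_i$ wherever possible. Letting $m\to\infty$, we get
\[
S(v+t\mu)\ge\la\xi+t\mu,b\ra-C'\varepsilon t.
\]
Also $A(v+t\mu)\ge\delta S(v+t\mu)$, and $A(v)=\delta\la\xi,b\ra$ by (O3). Thus $A(\mu)\ge\delta\la\mu,b\ra-\delta C'\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{p-pyramid}
Suppose that $v$ computes $\delta=\delta(X,\Delta)\le\frac{n+1}n$, and that $\mu$ is a supporting direction. Then $A(\mu)<0$. Scale $\mu$ so that $A(\mu)=-1$. Then:
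\begin{enumerate}
\item $\delta=\frac{n+1}{n}$;
\item $Q$ is the convex hull of $0$ and $Q\cap\{\la\mu,\cdot\ra=-1\}$;
\item the center of $v$ is a closed point.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\la\mu,\cdot\ra\ge A(\mu)$ on $Q$. Since $0\in Q$, this gives $A(\mu)\le0$. If $A(\mu)=0$, then $\la\mu,b\ra>0$, as $b$ is an interior point. This contradicts Lemma \ref{l-variation}.

So assume that $A(\mu)=-1$, and put $\eta=-\la\mu,\cdot\ra$. Then $\eta\le1$ on $Q$, and Lemma \ref{l-variation} gives
\[
\eta(b)\ge\frac1\delta\ge\frac n{n+1}.
\]
Compute $\eta(b)$ in polar coordinates centered at $0$. A ray meets $Q$ in a segment $[0,q]$, and the mean of $\eta$ on this segment for the radial measure is $\frac n{n+1}\eta(q)\le\frac n{n+1}$. Hence $\delta=\frac{n+1}n$, and $\eta(q)=1$ for almost every ray with $q\ne0$. This proves (1) and (2).

Suppose that the center of $v$ has positive dimension. Then some section $s$ vanishes at $\pi(y)$ but has $v(s)=0$. The vector $\nu(s)$ is non-zero and its first $\rho$ entries vanish. So $\la\mu,\nu(s)\ra\ge0$. This is impossible, since $\eta>0$ on $Q\setminus\{0\}$ by (2).
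\end{proof}

\section{Finite generation}

The main result of this section treats pyramids with a rational base.

\begin{thm}\label{t-rational}
In the situation of Proposition \ref{p-pyramid}, suppose that $\mu$ is a rational vector. Then $\gr_vR$ is finitely generated.
\end{thm}

We keep these hypotheses until the theorem is proved, and we may assume that $n\ge2$. Let $x$ be the center of $v$, and put $B=\gr_v\cO_{X,x}$. By Lemma \ref{l-complement}, $X_0=\Spec B$ is a normal variety that is klt for some boundary. We trivialize $rL$ at $x$, and so regard each $R_m$ as a subspace of $\cO_{X,x}$.

The initial form $\bar f=\ini_vf$ of a non-zero rational function is a homogeneous element of the $\bZ^\rho$-graded ring
\[
\gr_vK(X)=K(W)[\bar z_1^{\pm1},\dots,\bar z_\rho^{\pm1}].
\]
We call its degree in $\bZ^\rho$ the \emph{weight}. For $i>\rho$, put $\bar z_i=z_i|_W$. The vector $\mu$ defines a monomial valuation in $\bar z_1,\dots,\bar z_l$ on the fraction field $K(X_0)$ of this ring. We denote it by $\mu$ as well, so that $\mu(\bar f)=\mu(f)$. Define
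\[
\overline R_m=\{g\in B\mid\mu(g)\ge-m\},\qquad\overline R=\bigoplus_{m\in r\bN}\overline R_m .
\]
As $\mu$ is supporting, $\gr_vR\subseteq\overline R$.

Every non-zero $f\in\cO_{X,x}$ is a quotient of sections whose denominator does not vanish at $x$. So $\nu(f)$ lies in the cone over $Q$. By Proposition \ref{p-pyramid}(2), the leading exponents of the elements of $\overline R_m$ therefore lie in $mQ$. By (O1),
\begin{equation}\label{e-volume}
\dim\overline R_m=\dim R_m+o(m^n),
\end{equation}
and the weights occurring in $\overline R_m$ are $O(m)$.

\subsection{Pure elements}

Let $\sigma\subseteq\bR^\rho_{\ge0}$ be a unimodular cone with $\xi$ in its interior. It defines a monomial blowup of $\cO_{Y,W}$. Let $\cO_\sigma$ be the local ring of this blowup at the center of $v$. It is regular, with residue field $K(W)$. We identify the points $w\in\operatorname{int}\sigma$ with monomial valuations. Initial forms of elements of $\cO_\sigma$ with respect to any such $w$ lie in the Laurent ring above.

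Call $f\in K(X)$ \emph{$\sigma$-pure} if $f/z^\beta$ is a unit of $\cO_\sigma$ for some $\beta\in\bZ^\rho$. In that case $\ini_wf=\bar f$ for all $w\in\operatorname{int}\sigma$. Since the $\xi_i$ are linearly independent over $\bQ$, any finite set of non-zero functions is $\sigma$-pure for all small enough $\sigma$. Products and quotients of pure elements are pure. So is a sum of pure elements of the same weight, if their initial forms do not add up to zero.

The next lemma is a variant of \cite[Lemma 2.10]{LX} that needs no finite generation.

\begin{lem}\label{l-pure}
Let $\cV\subseteq K(X)$ be a $\Bbbk$-subspace. Suppose that every non-zero element of $\cV$ has the same initial form as a $\sigma$-pure element of $\cV$. Then $\ini_wf\in\gr_v\cV$ for all $0\ne f\in\cV\cap\cO_\sigma$ and all $w\in\operatorname{int}\sigma$.
\end{lem}

\begin{proof}
Choose a pure $f_1\in\cV$ with $\bar f_1=\bar f$. Its weight lies in $\sigma^\vee$, so $f-f_1\in\cV\cap\cO_\sigma$. Repeating this, we get pure elements $f_1,f_2,\dots$ of $\cV$ with strictly increasing values of $v$. The set $v(\cO_\sigma\setminus0)$ has only finitely many elements below any bound. So either the process stops, or $v(f-f_1-\dots-f_j)\to\infty$. On $\cO_\sigma$ we have $w\ge cv$ for some $c>0$, so the same holds for $w$. The $f_j$ have distinct weights. Hence $\ini_wf$ is the sum of those $\bar f_j$ for which $w(f_j)$ is least.
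\end{proof}

From now on, take $\sigma$ so small that lifts of a finite set of homogeneous generators of $B$ are pure. Lemma \ref{l-pure} applies to $\cV=\cO_{X,x}$ and gives
\begin{equation}\label{e-B}
\gr_w\cO_{X,x}=B\quad\text{for all }w\in\operatorname{int}\sigma.
\end{equation}

\subsection{Sections on the base of the pyramid}

Put $D=\Delta+\Gamma$. For a suitable $N>0$, there is a rational $N$-canonical form $\omega$ on $X$ with $\dv\omega=-ND$. Near $y$ it has the shape
\[
\omega=u\Big(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_l}{z_l}\wedge dz_{l+1}\wedge\dots\wedge dz_n\Big)^{\otimes N},
\]
where $u$ is a unit. Replacing $u$ by $u|_W$ and $z_i$ by $\bar z_i$ gives a rational $N$-canonical form $\bar\omega$ on $X_0$. Put $D_0=-\frac1N\dv\bar\omega$. The formula shows that $\bar\omega$ has a pole of order exactly $N$ along every divisorial valuation that is monomial in $\bar z_1,\dots,\bar z_l$, with weights in $\bQ^\rho\times\bQ_{\ge0}^{l-\rho}$.

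\begin{lem}\label{l-degeneration}
The divisor $D_0$ is effective and $(X_0,D_0)$ is lc. If $f\in\cO_{X,x}$ satisfies $\dv f\ge cD$ near $x$, then $\dv\bar f\ge cD_0$.
\end{lem}

\begin{proof}
Replace $X$ by an affine neighborhood of $x$, and take an integral $w\in\operatorname{int}\sigma$. As $w$ is a divisorial lc place of $(X,D)$, the algebra $\bigoplus_{j\in\bZ}\fa_j(w)\tau^{-j}$ is finitely generated \cite{BCHM}. Its spectrum $\cX$ is normal and maps birationally to $X\times\bA^1_\tau$. By \eqref{e-B}, the fiber over $\tau=0$ is $X_0$.

Let $D_\cX$ be the strict transform of $D\times\bA^1$. Substituting $z_i=\tau^{w_i}\bar z_i$ for $i\le\rho$, we see that $\omega\wedge(d\tau/\tau)^{\otimes N}$ has divisor $-N(D_\cX+X_0)$ on $\cX$, and residue $\pm\bar\omega$ along $X_0$. So $(\cX,D_\cX+X_0)$ is the crepant pullback of the lc pair $(X,D)\times(\bA^1,0)$. Since $X_0$ is normal and Cartier, adjunction shows that $D_0=D_\cX|_{X_0}$ and that $(X_0,D_0)$ is lc.

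Given $f$, choose $w$ with $\ini_wf=\bar f$. Then $\dv(\tau^{-w(f)}f)\ge cD_\cX$, and we restrict this inequality to $X_0$.
\end{proof}

Let $\bar\fp\subseteq\overline R$ be the prime ideal with $\bar\fp_m=\{g\in B\mid\mu(g)>-m\}$.

\begin{lem}\label{l-Rbar}
The ring $\overline R$ is finitely generated. The variety $\overline X=\Proj\overline R$ is a normal compactification of $X_0$ by the prime divisor $F=V(\bar\fp)$. If $\overline D_0$ is the closure of $D_0$, then $-K_{\overline X}\sim_\bQ\overline D_0+F$.
\end{lem}

\begin{proof}
Take an integral $w\in\operatorname{int}\sigma$ such that the first $\rho$ entries of $w+\mu$ are positive. The monomial valuation $w+\mu$ is then centered on $X_0$. It is invariant under the torus defining the grading, and it is a divisorial lc place of $(X_0,D_0)$. Mix $D_0$ with a klt boundary on $X_0$ and apply \cite{BCHM}. This shows that $\bigoplus_{j\in\bZ}\fa_j(w+\mu)$ is finitely generated.

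The part of $\overline R_m$ of weight $\beta$ is the part of $\fa_{\la w,\beta\ra-m}(w+\mu)$ of weight $\beta$, and this is zero if $m<0$. So, after a change of grading, $\overline R$ is a Veronese subring of that algebra. Hence it is finitely generated. Also $\overline R_0=\Bbbk$, since the leading exponents in $\overline R_0$ are zero.

Let $h$ be the element $1\in\overline R_r$. Then $\overline R$ is the intersection of $B[h]$ with the ring of the valuation $\mu+\deg$, so it is normal. The open set $(h\ne0)$ is $X_0$, and the radical of $(h)$ is $\bar\fp$. Thus $F$ is a prime divisor, and $\mu$ is a positive multiple of $\operatorname{ord}_F$. Finally, the divisor of $\bar\omega$ on $\overline X$ is $-N(\overline D_0+F)$.
\end{proof}

Let $\overline L$ be the ample $\bQ$-divisor on $\overline X$ with $H^0(m\overline L)=\overline R_m$ for divisible $m$. Put $\fp=\bar\fp\cap\gr_vR$.

\begin{prop}\label{p-half}
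For sufficiently divisible $m$,
\[
\dim(\gr_vR/\fp)_m\ge\frac{(F\cdot\overline L^{n-1})}{2\,(n-1)!}\,m^{n-1}+O(m^{n-2}).
\]
In particular, $\gr_vR/\fp$ has transcendence degree $n$ over $\Bbbk$.
\end{prop}

\begin{proof}
By \eqref{e-volume}, $(L^n)=(\overline L^n)$. By Lemma \ref{l-degeneration}, taking initial forms gives
\[
\vol(L-tD)\le\vol(\overline L-t\overline D_0)\quad\text{for rational }t\ge0.
\]
These volumes can be computed on resolutions, using the strict transforms of $D$ and $\overline D_0$. There we differentiate at $t=0$ by \cite[Theorem A]{BFJ}, and obtain
\begin{equation}\label{e-degree}
(\overline D_0\cdot\overline L^{n-1})\le(D\cdot L^{n-1}).
\end{equation}

The two-term Riemann--Roch formula holds on normal varieties \cite[Theorem A.1]{BHJ}. Since $-K_X\sim_\bQ D$ and $\bar\fp_m=H^0(m\overline L-F)$, it gives, up to $O(m^{n-2})$,
\begin{align*}
\dim R_m&=\frac{(L^n)}{n!}m^n+\frac{(D\cdot L^{n-1})}{2\,(n-1)!}m^{n-1},\\
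\dim\bar\fp_m&=\frac{(L^n)}{n!}m^n+\frac{((\overline D_0+F)\cdot\overline L^{n-1})}{2\,(n-1)!}m^{n-1}-\frac{(F\cdot\overline L^{n-1})}{(n-1)!}m^{n-1}.
\end{align*}
Subtracting and using \eqref{e-degree} proves the estimate.

The dimension on the left of the estimate is the number of vectors $(\nu(s),m)$ with $s\in R_m$ and $\mu(s)=-m$. These vectors lie in the cone over the compact base of $Q$. By the estimate, they span a lattice of rank $n$. Choose $n$ sections giving linearly independent vectors. Distinct monomials in them have distinct values of $(\nu,\deg)$, so their images in $\gr_vR/\fp$ are algebraically independent. The transcendence degree is at most $n$, because $\gr_vR/\fp\subseteq\overline R/\bar\fp$.
\end{proof}

\begin{cor}\label{c-local}
There are sections $s_1,\dots,s_k$ such that $P=\Bbbk[\bar s_1,\dots,\bar s_k]\subseteq\gr_vR$ has the following property. For every section $s$, there is a $g\in P\setminus\fp$, homogeneous in degree and weight, with $g\bar s\in P$.
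\end{cor}

\begin{proof}
The fraction field of $\gr_vR$ is finitely generated, of transcendence degree $n+1$. Start with a subalgebra $P$, generated by finitely many initial forms, that has this fraction field. Put $\fq=\fp\cap P$. By Proposition \ref{p-half}, we may assume that $P/\fq$ has transcendence degree $n$. Then $P_\fq$ has dimension one.

Only finitely many valuation rings of the fraction field dominate $P_\fq$. Their intersection is the normalization of $P_\fq$, which is a finite $P_\fq$-module. Enlarging $P$ can only shrink this set of valuation rings. So, after adding finitely many initial forms, we may assume that all of them contain $\gr_vR$. Then $P_\fq\cdot\gr_vR$ is a finite $P_\fq$-module. Adding initial forms that generate it, we achieve $\gr_vR\subseteq P_\fq$.

For a section $s$, the ideal $\{g\in P\mid g\bar s\in P\}$ is homogeneous and is not contained in $\fq$. This gives the required $g$.
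\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t-rational}]
Shrink $\sigma$ so that the sections $s_i$ of Corollary \ref{c-local} are pure. Then every non-zero element of $P$ that is homogeneous in degree and weight is the initial form of a pure section.

Let $\Sigma$ be the multiplicative set of pure sections $a$ with $\mu(a)=-\deg a$. Let $\cV\subseteq K(X)$ be the part of degree $m$ of $\Sigma^{-1}R$. Every non-zero $f\in\cV$ satisfies $\mu(f)\ge-m$. Write $f=s/a$, and take $g$ as in Corollary \ref{c-local}. Lift $g$ and $g\bar s$ to pure sections $a'$ and $s'$. Then $a'\in\Sigma$, and $s'/(aa')$ is a pure element of $\cV$ with the same initial form as $f$. So Lemma \ref{l-pure} applies to $\cV$. Together with \eqref{e-B}, it gives
\[
\gr_wR_m\subseteq\overline R_m\quad\text{for all }m\text{ and all }w\in\operatorname{int}\sigma.
\]

By \eqref{e-volume}, this subspace has codimension $o(m^n)$, and all weights involved are $O(m)$. Writing $\overline R_{m,\beta}$ for the part of weight $\beta$, we get
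\[
S(w)=\lim_{m\to\infty}\frac1{m\dim\overline R_m}\sum_\beta\la w,\beta\ra\dim\overline R_{m,\beta}.
\]
This is linear in $w\in\operatorname{int}\sigma$. We conclude by Theorem \ref{t-known}(3).
\end{proof}

\begin{thm}\label{t-fg}
Let $v$ compute $\delta(X,\Delta)\le\frac{n+1}n$. Then $v$ is an lc place of a $\bQ$-complement. If $\gr_vR$ is not finitely generated, then conditions {\rm(1)--(3)} of Theorem \ref{t-main} hold.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{l-complement}(1). Suppose that $\gr_vR$ is not finitely generated. By Theorem \ref{t-known}(3), $v$ has rational rank $\rho\ge2$. By Proposition \ref{p-special}, it has a supporting direction $\mu$, so Proposition \ref{p-pyramid} applies. By Theorem \ref{t-rational}, the vector $\mu$ with $A(\mu)=-1$ is not rational. It remains to exclude $n=2$.

If $n=2$, then $\rho=2$. Every vector of $\bR^2$ is a direction, and the monomial order depends only on $\xi$. Applying Lemma \ref{l-variation} to all directions gives
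\[
\tfrac32b=(A(E_1),A(E_2))\in\bQ^2.
\]
The cone over $Q$ is spanned by the weights of $B$. As $B$ is finitely generated, its two rays are spanned by rational vectors $\beta_1,\beta_2$. So $Q$ is a triangle with vertices $0$, $c_1\beta_1$ and $c_2\beta_2$, and $3b=c_1\beta_1+c_2\beta_2$. Hence $c_1,c_2\in\bQ$. Then $\mu$ is rational, a contradiction.
\end{proof}

\begin{cor}\label{c-div}
Let $v$ compute $\delta=\delta(X,\Delta)\le\frac{n+1}n$. If $n=2$, or if the center of $v$ has positive dimension, then $\gr_vR$ is finitely generated and $\delta$ is computed by a divisor.
\end{cor}

\begin{proof}
Finite generation follows from Theorem \ref{t-fg}. We finish as in \cite[Theorem 5.1]{LXZ}. By Theorem \ref{t-known}(3), the function $A-\delta S$ is linear near $v$ on a rational cone with $v$ in its interior. It is non-negative and vanishes at $v$. So it vanishes at the nearby rational points.
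\end{proof}

\section{Examples}

\subsection{A pyramid in the borderline case}

\begin{expl}\label{e-quartic}
Let $X$ be the quotient of $Z=\bP^1\times\bP^1$ by $(z_1,z_2)\mapsto(z_1^{-1},z_2^{-1})$. Take rational $a_1,a_2>0$ with $a_1+a_2<\frac12$. The boundary
\[
\Delta_Z=\sum_{i=1}^2(1-a_i)\big((z_i=0)+(z_i=\infty)\big)
\]
descends to a log Fano pair $(X,\Delta)$.

Let $G\sim_\bQ-K_Z-\Delta_Z$ be effective and invariant, and let $0<c<1$. All multiplicities of $G$ are less than $1$, so the non-klt locus of $(Z,\Delta_Z+cG)$ lies in the toric boundary. This locus is connected and invariant, hence empty or the whole boundary. The latter is impossible, as $-K_Z-\Delta_Z-cG$ is ample. So $\alpha(X,\Delta)\ge1$, and $\delta(X,\Delta)\ge\frac32\alpha(X,\Delta)\ge\frac32$ by \cite[Theorem A]{BJ}.

The space $R_m$ is spanned by the functions $z^\beta+z^{-\beta}$ with $|\beta_i|\le ma_i$. Let $w$ be the monomial valuation at $z_1=z_2=0$ with weights $(p/a_1,q/a_2)$, where $p\ge q>0$. Its value on the section $z^\beta+z^{-\beta}$ is $m(p+q)-|\la w,\beta\ra|$. Therefore
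\[
A(w)=p+q,\qquad S(w)=\frac p2+q-\frac{q^2}{6p}.
\]
So the valuation $v$ with $p=q$ computes $\delta(X,\Delta)=\frac32$. No member of $|L|_\bQ$ vanishes along $v$ to order more than $A(v)$. Thus $-\xi$ is a supporting direction, and the degeneration is not klt, by \cite[Theorem 2.30]{LXZ}.

The same computation applies to real $a_1,a_2$. If $a_1/a_2$ is irrational, then $v$ has rational rank two and $S$ is not linear near $v$. So the local linearity of $S$ at a minimizer, which holds on surfaces with $\delta\le\frac32$ by Corollary \ref{c-div}, fails for $\bR$-boundaries.
\end{expl}

\subsection{Beyond the bound}

Let $n\ge2$ and $o=[1:0:\dots:0]\in\bP^n$. In this subsection, $A$ is the log discrepancy of $\bP^n$ without boundary, and $S$ and $Q$ are taken with respect to the hyperplane class $H$.

Let $C(x_0,x_1,x_2)$ be an irreducible cubic form with a node at $[1:0:0]$. Choose formal coordinates $z_1,z_2\in\Bbbk[[x_1,x_2]]$ with $C(1,x_1,x_2)=z_1z_2$, and put $z_i=x_i$ for $i\ge3$. For $0<t<3$, let $v_t$ be the monomial valuation at $o$ with weights
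\[
\xi(t)=(t,3-t,1,\dots,1).
\]
Then $A(v_t)=n+1$. Put
\[
t_0=\frac{3-\sqrt5}2,\qquad\epsilon(t)=t(3-t),\qquad s(t)=\frac{n-1+\epsilon(t)}{n+1}.
\]
Note that $\epsilon(t_0)=1$ and $s(t_0)=\frac n{n+1}$.

\begin{lem}\label{l-cubic}
Let $0<t<t_0$. Then $S(v_t)=s(t)$. Moreover, let $0<c<\epsilon(t)$ and $k\gg0$. Then the forms of degree $k$ surject onto $\cO_{\bP^n,o}/\fa_{ck}(v_t)$, and the kernel has no base point other than $o$.
\end{lem}

\begin{proof}
Suppose first that $n=2$. For rational $t$, the computation in \cite[Lemma 6.2 and Proposition 6.3]{LXZ} shows that $S(v_t)=\frac13(1+\epsilon(t))$. It also shows that the nef threshold of $H$ along $v_t$ on the weighted blowup is $\epsilon(t)$. The formula for $S$ extends to all $t<t_0$ by continuity.

Fix $c<c_1<\epsilon(t)$. Choose rational numbers $t'<t_0$ and $c'<\epsilon(t')$ with $v_t\ge\frac{c_1}{c'}v_{t'}$. By Serre's theorems on the weighted blowup for $t'$, the last two assertions hold for $c_1$ when $k$ is a multiple of some $k_0$. Multiplying by linear forms that do not vanish at $o$, we get them for every $k\ge0$, with $ck$ replaced by $c_1(k-k_0)$.

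For general $n$, expand a form of degree $k$ in the monomials $x^\beta$ in $x_3,\dots,x_n$. The coefficient of $x^\beta$ is a ternary form of degree $k-|\beta|$. On average each $\beta_i$ equals $\frac k{n+1}$. Hence
\[
S(v_t)=\frac3{n+1}\cdot\frac{1+\epsilon(t)}3+\frac{n-2}{n+1}=s(t).
\]
For $k\gg0$ we have $ck-|\beta|\le c_1(k-|\beta|-k_0)$ for all $\beta$, since $c<c_1<1$. This gives the surjectivity. The kernel contains $x_3^k,\dots,x_n^k$, so the claim about base points follows from the plane case.
\end{proof}

The next lemma is the degeneration to monomial ideals used in \cite{Mus,dFEM}. Fix a monomial order in the $z_i$, and put $\mathbf 1=(1,\dots,1)$. Valuations centered at $o$ with finite log discrepancy extend to the completed local ring \cite[Section 5]{JM}.

\begin{lem}\label{l-majorant}
Let $w$ be centered at $o$, with $A(w)<\infty$. There is a $\zeta\in\bR^n_{>0}$ with $\la\zeta,\mathbf1\ra=A(w)$ such that $w(f)\le\la\zeta,\nu(f)\ra$ for all non-zero $f\in\Bbbk[[z]]$.
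\end{lem}

\begin{proof}
Let $\fb_k$ be the initial ideal of $\fa_k(w)$, and let $kN_k$ be its Newton polyhedron. By semicontinuity,
\[
\lct(\fb_k)\le\lct(\fa_k(w))\le A(w)/k.
\]
By Howald's formula \cite{How}, the point $\mathbf1/A(w)$ is not interior to $N_k$. The $N_k$ increase with divisibility, so this point is not interior to their convex union. A separating hyperplane gives $\zeta\ge0$ with $\la\zeta,\mathbf1\ra=A(w)$ and $\zeta\ge1$ on all $N_k$. Thus $\la\zeta,\nu(f)\ra\ge\lfloor w(f)\rfloor$. Applying this to powers of $f$ removes the rounding. Finally, $\zeta_i\ge w(z_i)>0$.
\end{proof}

\begin{thm}\label{t-ex}
Let $\frac{n+1}n<\delta_1<\delta_2$. There are an irrational $t$ and a log Fano pair $(\bP^n,\Delta)$ with the following properties. Its stability threshold is an irrational number in $(\delta_1,\delta_2)$, it is computed only by the multiples of $v_t$, and $\gr_{v_t}R$ is not finitely generated.
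\end{thm}

\begin{proof}
We choose $\Delta$ so that $t'\mapsto A_{\bP^n,\Delta}(v_{t'})$ is tangent to a multiple of the parabola $s$ at an irrational point.

\smallskip
\emph{Step 1: the parameters.} Fix a rational $0<e<\frac1{3\delta_2}$, and put $d=n+1-e$. The inequality
\begin{equation}\label{e-room}
n+1-\delta_1e\,s(t)<d\,\epsilon(t)
\end{equation}
holds at $t_0$, because $\delta_1>\frac{n+1}n$. Choose an irrational $t\in(\frac13,t_0)$ that satisfies \eqref{e-room} and for which
\[
\kappa:=3+\frac{2(n-1+t^2)}{3-2t}
\]
is rational. To see that this is possible, note that $\kappa$ is strictly increasing in $t$, and that $3-2t$ is a root of $T^2-2\kappa T+4n+5$. The fractions $\kappa$ with even numerator and odd denominator are dense. For these, $\kappa^2-4n-5\equiv3\pmod 4$ in $\bZ_{(2)}$, so the roots are irrational.

Next choose $\delta\in(\delta_1,\delta_2)$ with $\delta(3-2t)\in\bQ$. Then $\delta$ is irrational. Put $\lambda=\delta e<\frac13$.

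Fix a monomial order refining $\xi(t)$, and let $b$ be the barycenter of its Okounkov body. By (O3), $S(v_{t'})\le\la\xi(t'),b\ra$ for all $t'$, with equality at $t'=t$. So the right side is the tangent line of $s$ at $t$:
\[
\la\xi(t'),b\ra=\frac{n-1+t^2+(3-2t)t'}{n+1}.
\]
Put $p=\mathbf1-\lambda b$. Its entries are positive, since $b_i\le s(t)/t<3$. By the choice of $t$ and $\delta$, the affine function $t'\mapsto\la\xi(t'),p\ra$ has rational coefficients. Hence
\[
\Pi=\{q\in\bR^n\mid\la\xi(t'),q-p\ra=0\text{ for all }t'\}
\]
is a rational affine subspace of codimension two. Choose rational points $p_1,\dots,p_{n-1}\in\Pi\cap\bR^n_{>0}$ that span a simplex with $p$ in its relative interior. Put $c_0=\la\xi(t),p\ra$. By \eqref{e-room}, $c_0<d\,\epsilon(t)$.

\smallskip
\emph{Step 2: the boundary.} Let $m$ be large and divisible. Let $\fb$ be the ideal generated by the $z^{mp_j}$ and by all $z^\beta$ with $\la\xi(t),\beta\ra>mc_0$. Choose $c<\epsilon(t)$ with $cd>c_0$. Then $\fa_{cmd}(v_t)\subseteq\mathfrak m_o\fb$. By Lemma \ref{l-cubic} and Nakayama's lemma, the forms of degree $md$ lying in $\fb$ have base ideal exactly $\fb$.

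Number the $p_j$ so that $mp_1$ is the smallest of the $mp_j$ in the monomial order. Choose an integer $N>n$ so large that
\[
p=\Big(1-\frac nN\Big)p'+\frac nNp_1,
\]
with $p'$ in the relative interior of the simplex. Take general members $D_1,\dots,D_N$ of the above linear system, and set
\[
\Delta=\frac1{Nm}(D_1+\dots+D_N).
\]
Then $\nu(D_i)=mp_1$ and $-K_{\bP^n}-\Delta\sim_\bQ eH$. Moreover,
\[
A_{\bP^n,\Delta}(v_t)=n+1-c_0=\lambda S(v_t).
\]

\smallskip
\emph{Step 3: the threshold.} We claim that $A_{\bP^n,\Delta}(w)\ge\lambda S(w)$ for every non-trivial $w$ with $A(w)<\infty$.

Away from $o$, the divisor $\sum D_i$ has simple normal crossings. Also $A\ge S$, since every effective $\bQ$-divisor of degree one on $\bP^n$ is lc. So, if the center of $w$ is not $o$, then
\[
A_{\bP^n,\Delta}(w)\ge\tfrac12A(w)>\lambda S(w).
\]

Now let $w$ be centered at $o$. Take $\zeta$ as in Lemma \ref{l-majorant}, and put $\zeta'_i=w(z_i)\le\zeta_i$. On a log resolution of $\fb$, no $n+1$ of the moving parts of the $D_i$ meet. So $w(D_i)=w(\fb)$ for all but at most $n$ indices. For every index, $w(D_i)\le m\la\zeta,p_1\ra$. Furthermore,
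\begin{equation}\label{e-chain}
\tfrac1mw(\fb)\le\min_j\la\zeta',p_j\ra\le\la\zeta',p'\ra\le\la\zeta,p'\ra.
\end{equation}
Hence $w(\Delta)\le\la\zeta,p\ra$. By (O3),
\begin{equation}\label{e-final}
A_{\bP^n,\Delta}(w)\ge\la\zeta,\mathbf1-p\ra=\lambda\la\zeta,b\ra\ge\lambda S(w).
\end{equation}
This proves the claim. So $(\bP^n,\Delta)$ is klt, and hence log Fano. Its $S$-invariant is $eS$. Therefore its stability threshold is $\lambda/e=\delta$, and $v_t$ computes it.

\smallskip
\emph{Step 4: uniqueness and infinite generation.} Let $w$ compute $\delta$. Then $w$ is centered at $o$, and \eqref{e-chain} and \eqref{e-final} are equalities. As $p'$ has positive entries, $\zeta'=\zeta$. So $A(w)=\sum w(z_i)$, and $w$ is the monomial valuation with weights $\zeta$, by \cite[Corollary 5.4]{JM}. As $p'$ is interior to the simplex, $\zeta$ is constant on $\Pi$. After scaling, we thus have $w=v_{t'}$ for some $t'\in(0,3)$, and $S(v_{t'})=\la\xi(t'),b\ra$.

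The function $t'\mapsto S(v_{t'})$ is concave, as one sees from bases compatible with the two ends of an interval. Near $t$ it is strictly concave. So it meets its tangent line only at $t$, and $t'=t$.

The valuation $v_t$ has rational rank two. If $\gr_{v_t}R$ were finitely generated, then \cite[Lemma 4.4]{LXZ} would identify it with $\gr_{v_{t'}}R$ for all $t'$ near $t$, matching the generators. Then $S(v_{t'})$ would be affine in $t'$ near $t$. This contradicts Lemma \ref{l-cubic}.
\end{proof}

\end{document}
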